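# Optimal Robust Averaging for Byzantine Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server receives $n$ vectors, at most $f<n/2$ of which are arbitrary, and must approximate the average of the others. Its squared error can be forced up to $\kappa^*=f/(n-2f)$ times the variance of the honest vectors. Previous guarantees exceed this bound by a constant factor or more, and the excess lowers the number of faulty machines that learning algorithms provably tolerate. We show that $\kappa^*$ is attainable for all $n$ and $f$, in every dimension and every norm, even when variance is measured only in the worst direction. In Euclidean space, a polynomial-time algorithm comes within any factor $1+\eta$. As consequences we obtain the exact breakdown point and error floor of Byzantine learning with heterogeneous data, the exact threshold for robust gossip, and the exact price of Huber contamination for distributions with bounded covariance.

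## 1 Introduction

Noor coordinates a group of hospitals that train a shared model. In each round, every hospital reports a gradient and Noor takes a step along their average. A few reports are wrong, through faulty software or deliberate tampering. The honest reports also disagree, because the hospitals serve different patients, so an unusual report need not be a false one. How many faulty hospitals can Noor tolerate, and how good a model can she still obtain?

Both answers depend on one number. An aggregation rule is *$(f,\kappa)$-robust* if its squared distance from the honest average is always at most $\kappa$ times the honest variance. Allouah et al. (2023a) showed that every rule has
$$\kappa\ \ge\ \kappa^*:=\frac{f}{n-2f}.$$
To our knowledge, it has remained open whether any rule attains this bound. The constant matters. If the spread of the honest gradients grows like $B$ times their average, the analysis of gradient descent needs $\kappa B^2<1$. A rule with $\kappa=C\kappa^*$ is then guaranteed to work only for $f/n<1/(2+CB^2)$, whereas impossibility is known only for $f/n\ge1/(2+B^2)$ (Allouah et al., 2023b).

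We close this gap, framing the problem in terms borrowed from the contaminated bandits of Altschuler, Brunel and Malek (2018). They treat contamination as a problem of *partial identifiability*. They compute exactly how far the target can move among explanations that the data cannot distinguish, and find an estimator whose error is that distance plus a vanishing term. They then hand the estimator to a classical algorithm, and prove optimality by making different instances produce the same observations.

Their target is a median on the line, where the ordering supplies the estimator. Ours is a vector average. The new difficulty is that a set in $\mathbb R^d$ need not fit in a ball whose radius is half its diameter.

### 1.1 Our Contributions

The results fall into three groups:

- (i) we construct aggregation rules that attain $\kappa^*$;
- (ii) we determine the breakdown point and the optimal error of Byzantine learning;
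- (iii) we derive sharp guarantees for gossip and for contaminated samples.

**Contribution (i).** Some point is simultaneously as close as $\kappa^*$ allows to every possible honest average (Theorem 2). This holds in any norm, with the variance taken only in the worst direction. In Euclidean space we attain $(1+\eta)\kappa^*$ in time polynomial in $n$, $d$ and $1/\eta$ (Theorem 9). For the usual definition, based on total variance, a simple iteration suffices (Theorem 6). Neither algorithm needs a bound on the variance.

**Contribution (ii).** Under $(G,B)$-gradient dissimilarity, learning is possible exactly when $f/n<1/(2+B^2)$. For $\lambda$-strongly convex objectives, the optimal limiting excess loss is
$$\frac{1}{2\lambda}\cdot\frac{fG^2}{n-(2+B^2)f},$$
including the constant (Corollary 12).

**Contribution (iii).** In a network where each honest node has Byzantine edge weight at most $b$, our gossip step contracts whenever the honest subgraph has algebraic connectivity above $2b$. This threshold cannot be lowered (Theorem 13). For distributions with covariance at most $\sigma^2I$ under Huber contamination at level $\varepsilon<1/2$, the optimal large-sample error is exactly $\sigma\sqrt{\varepsilon/(1-2\varepsilon)}$ in every dimension. It can be approached in polynomial time (Theorem 14).

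### 1.2 Previous Work

Robust aggregation for learning was developed by Blanchard et al. (2017), Yin et al. (2018) and Karimireddy et al. (2022), among others. Allouah et al. (2023a) proved the coefficient $6\kappa^*(1+\kappa^*)$ for the coordinate-wise trimmed mean, and obtained $O(\kappa^*)$ with a larger constant by nearest-neighbor mixing. Allouah et al. (2023c) studied the worst-direction definition, for which their exhaustive search over subsets gives $4\kappa^*(1+\kappa^*)$.

The closest work on learning is Allouah et al. (2023b). They proved impossibility for $f/n\ge1/(2+B^2)$, an error lower bound of the order displayed above, and convergence of gradient descent for any rule with $\kappa B^2<1$. We supply the rule their analysis needs and sharpen the constant in their lower bound.

For gossip, Gaucher et al. (2025) identified the barrier $2b$. Their implementable clipping rule needs connectivity above $4b$, and they reach $2b$ with an oracle that knows which neighbors are honest. We remove the oracle.

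In robust statistics, the contamination model is due to Huber (1964). Diakonikolas et al. (2017) and Steinhardt et al. (2018) obtained error $O(\sigma\sqrt\varepsilon)$ efficiently for small $\varepsilon$. Zhu et al. (2022) reached breakdown point $1/2$. Chen et al. (2025) obtained the optimal order $\sigma\sqrt{\varepsilon/(1-2\varepsilon)}$ throughout, up to a constant factor, using sum-of-squares. Gupta et al. (2024) studied the leading constant as $\varepsilon\to0$ for an adversary who can also delete points. They showed that it exceeds the univariate constant by Jung's factor $\sqrt{2d/(d+1)}$.

Several of our ingredients are borrowed. Alternating between reweighting and recentering appears in Cheng et al. (2019) and Dalalyan and Minasyan (2022). The weights in Algorithm 1 are those of Student-$t$ likelihood estimation (Kent and Tyler, 1991). Lemma 4 is a form of the Hammersley–Chapman–Robbins inequality. The update in Algorithm 2 resembles the iteration for Lewis weights (Cohen and Peng, 2015). What we add is a choice of weights for which that inequality loses nothing in the worst case.

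### 1.3 Notation

The norm $\|\cdot\|$ on $\mathbb R^d$ is Euclidean, except in Theorem 2 and Subsections 3.1 and 3.3, where it is arbitrary. Its dual unit ball is $\mathcal U$. For points $x_1,\dots,x_n$ and $S\subseteq[n]$, let
$$\mu_S=\frac1{|S|}\sum_{j\in S}x_j,\qquad \Sigma_S=\frac1{|S|}\sum_{j\in S}(x_j-\mu_S)(x_j-\mu_S)^\top,\qquad \sigma_S^2=\max_{u\in\mathcal U}u^\top\Sigma_Su .$$
For vectors $y_1,\dots,y_n$ and weights $a\in[0,\infty)^n$, let
$$\rho(a)=\max_{u\in\mathcal U}\sum_ja_j\langle u,y_j\rangle^2 .$$
The function $\rho$ is monotone, subadditive and positively homogeneous. Running times count arithmetic operations and evaluations of $\exp$ and $\log$.

### 1.4 Outline

Section 2 states the problem and the main theorem. Section 3 proves it and gives the algorithms. Section 4 treats learning, and Section 5 treats gossip and contaminated samples. Section 6 lists open questions. The longer proofs are in the appendices.

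## 2 Formal Setup

Fix integers $1\le f<n/2$ and put $\theta=f/(n-f)$. Then $\theta<1$ and $\kappa^*=\theta/(1-\theta)$. Call $S\subseteq[n]$ *admissible* if $|S|\ge n-f$.

**Definition 1.** A rule $F:(\mathbb R^d)^n\to\mathbb R^d$ is *$(f,\kappa)$-robust* if
$$\|F(x_1,\dots,x_n)-\mu_S\|^2\le\kappa\operatorname{tr}\Sigma_S$$
for all inputs and all admissible $S$. It is *spectrally $(f,\kappa)$-robust* if this holds with $\sigma_S^2$ in place of $\operatorname{tr}\Sigma_S$.

The spectral requirement is the stronger one, by a factor of up to $d$.

### 2.1 Power of the Adversary

Definition 1 makes no distributional assumption. The faulty machines may collude, know the rule, and see every honest vector before they report.

For samples, we observe $X_j=(1-D_j)Y_j+D_jZ_j$, where the pairs $(Y_j,D_j)$ are i.i.d. and $D_j\sim\mathrm{Ber}(\varepsilon)$. We use the terminology of Altschuler et al. (2018):

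- **Oblivious.** $D_j$ is independent of $Y_j$, and the triples $(Y_j,D_j,Z_j)$ are independent.
- **Prescient.** $D_j$ is independent of $Y_j$, but the $Z_j$ may depend on everything.
- **Malicious.** In addition, $D_j$ may depend on $Y_j$.

Theorem 14 covers the first two.

### 2.2 The Challenge of Partial Identifiability of the Average

Any admissible set could be the honest one, so even unlimited computation cannot recover the honest average. The following known example measures the loss.

**Lemma 1** (Allouah et al., 2023a)**.** *No rule is $(f,\kappa)$-robust with $\kappa<\kappa^*$, even for $d=1$.*

*Proof.* Place $f$ points at $-1$, $n-2f$ points at $0$, and $f$ points at $1$. Discarding either extreme group leaves an admissible set with mean $\pm\theta$ and variance $\theta(1-\theta)$. Every output is at squared distance at least $\theta^2=\kappa^*\theta(1-\theta)$ from one of these means. ∎

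Draw a ball of radius $\sqrt{\kappa^*}\,\sigma_S$ around each $\mu_S$. The estimates of Zhu et al. (2022, Section 2.1) say that these balls intersect in pairs. On the line, they therefore have a common point. In higher dimensions this inference fails, and Jung's theorem loses a factor of up to $2$ in $\kappa$ even when the radii are equal. Our main theorem says that this particular family of balls has a common point nevertheless.

**Theorem 2.** *For every norm on $\mathbb R^d$ and all $x_1,\dots,x_n$, there is a point $m$ such that*
$$\|m-\mu_S\|^2\le\frac{f}{n-2f}\,\sigma_S^2\qquad\text{for every admissible }S .$$

In particular, a spectrally $(f,\kappa^*)$-robust rule exists.

## 3 Algorithms for Averaging Under Partial Identifiability

We first reduce averaging to a problem about sums around a fixed center. We then solve that problem in three ways.

### 3.1 From Sums to Averages

An *honest weighting* is a vector $h\in[0,1]^n$ with $\sum_jh_j=n-f$.

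**Definition 2.** A vector $z$ is a *$c$-robust sum* of $y_1,\dots,y_n$ if every honest weighting $h$ satisfies
$$\Big\|z-\sum_jh_jy_j\Big\|^2\le c\,f\rho(h).\tag{1}$$

**Lemma 3.** *Let $c\theta<1$. Given $m_0$, set $m_{t+1}=m_t+z_t/(n-f)$, where $z_t$ is a $c$-robust sum of the vectors $y_j=x_j-m_t$. Then every admissible $S$ satisfies*
$$\|m_t-\mu_S\|^2\le\frac{c\theta}{1-c\theta}\,\sigma_S^2+(c\theta)^t\|m_0-\mu_S\|^2 .$$
*In the Euclidean case, if (1) holds with $\sum_jh_j\|y_j\|^2$ in place of $\rho(h)$, the conclusion holds with $\operatorname{tr}\Sigma_S$ in place of $\sigma_S^2$.*

*Proof.* Take $h=\frac{n-f}{|S|}\mathbf 1_S$. Then $z_t-\sum_jh_jy_j=(n-f)(m_{t+1}-\mu_S)$. The bias–variance decomposition in each direction gives $\rho(h)\le(n-f)(\sigma_S^2+\|m_t-\mu_S\|^2)$. Hence
$$\|m_{t+1}-\mu_S\|^2\le c\theta\big(\sigma_S^2+\|m_t-\mu_S\|^2\big),$$
and we iterate. For the second claim, use $\sum_jh_j\|y_j\|^2=(n-f)(\operatorname{tr}\Sigma_S+\|m_t-\mu_S\|^2)$. ∎

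With $c=1$, the limiting coefficient is exactly $\kappa^*$. All our robust sums have the form $\sum_ja_jy_j$ and are analyzed through the next lemma. The multiplicities $\omega_j$ equal $1$ except in the application to gossip.

**Lemma 4.** *Let $\omega_j>0$, $h_j\in[0,1]$, and $a_j=1/(1+v_j)$ with $v_j\ge0$. If $\sum_j\omega_ja_j\le\sum_j\omega_jh_j$, then*
$$\Big\|\sum_j\omega_j(a_j-h_j)y_j\Big\|^2\le\rho(\omega a)\sum_j\omega_jh_jv_j ,$$
*where $\omega a$ is the entrywise product.*

*Proof.* By Cauchy–Schwarz in each direction $u\in\mathcal U$, the left side is at most $\rho(\omega a)\sum_j\omega_j(h_j-a_j)^2/a_j$. Since $h_j^2\le h_j$,
$$\frac{(h_j-a_j)^2}{a_j}\le h_j(1+v_j)-2h_j+a_j=h_jv_j+a_j-h_j .$$
Multiply by $\omega_j$ and sum. ∎

One degenerate case recurs. If the nonzero $y_j$ have total multiplicity at most $N$, Cauchy–Schwarz gives
$$\Big\|\sum_j\omega_jh_jy_j\Big\|^2\le N\rho(\omega h),\tag{2}$$
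so $z=0$ is already a good answer.

### 3.2 Simple Algorithm

Lemma 4 bounds the error by a product. To control it, we choose weights for which one factor is proportional to $1/\tau$ and the other to $\tau$, so that the scale $\tau$ cancels.

> **Algorithm 1.** *Input:* vectors $y_j$, multiplicities $\omega_j$, and a budget $b>0$.
>
> 1. If the nonzero $y_j$ have total multiplicity at most $b$, return $z=0$.
> 2. Find the unique $\tau>0$ with $\displaystyle\sum_j\omega_j\frac{\tau\|y_j\|^2}{1+\tau\|y_j\|^2}=b$.
> 3. Return $\displaystyle z=\sum_j\frac{\omega_jy_j}{1+\tau\|y_j\|^2}$.

**Lemma 5.** *For every $h\in[0,1]^n$ with $\sum_j\omega_j(1-h_j)\le b$, the output satisfies*
$$\Big\|z-\sum_j\omega_jh_jy_j\Big\|^2\le b\sum_j\omega_jh_j\|y_j\|^2 .$$

*Proof.* Step 1 is covered by (2). Otherwise, apply Lemma 4 with $v_j=\tau\|y_j\|^2$. Its hypothesis holds because $\sum_j\omega_j(1-a_j)=b$. Since $a_jv_j=1-a_j$, we have $\rho(\omega a)\le\sum_j\omega_ja_j\|y_j\|^2=b/\tau$. The second factor equals $\tau\sum_j\omega_jh_j\|y_j\|^2$. ∎

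We start the recentering at the coordinate-wise median $m_0$. An admissible $S$ is a strict majority, so each coordinate of $m_0$ lies within the range of that coordinate over $S$. Summing over coordinates, and using $\operatorname{rank}\Sigma_S\le n$, gives
$$\|m_0-\mu_S\|^2\le\sum_{j\in S}\|x_j-\mu_S\|^2\le n\operatorname{tr}\Sigma_S\le n^2\sigma_S^2 .\tag{3}$$
Lemmas 3 and 5 now give the following.

**Theorem 6.** *Starting from the coordinate-wise median, $T$ recentering steps using Algorithm 1 with $\omega_j=1$ and $b=f$ form an $(f,\ \kappa^*+n\theta^T)$-robust rule.*

Each step takes $O(nd)$ operations and solves one monotone scalar equation. For a fixed ratio $f/n<1/2$, $O(\log(n/\eta))$ steps achieve $(1+\eta)\kappa^*$.

### 3.3 Optimal Weights in Any Norm

For the spectral guarantee, $v_j$ must measure $y_j$ in the directions where the weighted data are most spread out. A variational problem selects these directions.

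**Lemma 7.** *In any norm, any vectors $y_1,\dots,y_n$ have a $1$-robust sum.*

*Proof.* Let $I=\{j:y_j\ne0\}$. By (2), we may assume $|I|>f$. On $(0,\infty)^n$, consider
$$J(a)=f\log\rho(a)+\sum_j(a_j-\log a_j).$$

We first show that $J$ has a minimizer in $(0,1]^n$. Replacing each $a_j$ by $\min(a_j,1)$ does not increase $J$. With $c_0=\min_{j\in I}\|y_j\|^2$, we have
$$\rho(a)\ge c_0\max_{j\in I}a_j\ge c_0\prod_{j\in I}a_j^{1/|I|}.$$
Thus, on $(0,1]^n$,
$$J(a)\ge f\log c_0+\Big(1-\frac f{|I|}\Big)\sum_j\log\frac1{a_j}.$$
This tends to infinity if any coordinate tends to zero. So a global minimizer $a\in(0,1]^n$ exists. Put $v_j=1/a_j-1$.

Differentiating $J(sa)$ at $s=1$ gives $\sum_ja_j=n-f$. Next, let $h$ be an honest weighting. For $s>0$, subadditivity gives $\rho(a+sh)\le\rho(a)+s\rho(h)$, and hence
$$0\le J(a+sh)-J(a)\le f\log\Big(1+s\frac{\rho(h)}{\rho(a)}\Big)+\sum_j\Big[sh_j-\log\Big(1+s\frac{h_j}{a_j}\Big)\Big].$$
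Divide by $s$ and let $s\downarrow0$. This yields
$$\rho(a)\sum_jh_jv_j\le f\rho(h).$$
By Lemma 4, $z=\sum_ja_jy_j$ satisfies (1) with $c=1$. ∎

*Proof of Theorem 2.* Run the iteration of Lemma 3 with $c=1$ from any starting point. The iterates are bounded, and any accumulation point satisfies the required inequality for all admissible $S$ at once. ∎

### 3.4 Spectral Algorithm

In Euclidean space, $\rho(a)$ is the operator norm of $\sum_ja_jy_jy_j^\top$. We replace it by a Schatten norm of large order and minimize $J$ with multiplicative updates.

> **Algorithm 2.** *Input:* vectors $y_j$, the integer $f$, and a tolerance $\gamma\in(0,1]$.
>
> 1. Set $N=e^\gamma f$ and $p=\max\{1,\lceil\gamma^{-1}\log d\rceil\}$. If at most $N$ of the $y_j$ are nonzero, return $0$.
> 2. Let $s$ be the $\lceil N\rceil$-th largest of the norms $\|y_j\|$. Set $a_j=s^2/\max\{s^2,\|y_j\|^2\}$.
> 3. Compute
> $$M=\sum_ja_jy_jy_j^\top,\qquad v_j=N\,\frac{y_j^\top M^{p-1}y_j}{\operatorname{tr}M^p},\qquad r_j=a_j(1+v_j).$$
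> 4. If $|\log r_j|\le\gamma$ for all $j$, return $\sum_jy_j/(1+v_j)$. Otherwise, set $a_j\leftarrow a_jr_j^{-1/p}$ for all $j$ and go to step 3.

**Lemma 8.** *Algorithm 2 stops after $O(\gamma^{-2}pn\log(nd))$ rounds and returns an $e^{3\gamma}$-robust sum.*

The proof is in Appendix A.

**Theorem 9.** *Let $\eta\in(0,1]$, and set*
$$\gamma=\frac{\eta}{30(1+\kappa^*)},\qquad T=\Big\lceil2(1+\kappa^*)\log\frac{2n^3}\eta\Big\rceil .$$
*Starting from the coordinate-wise median, $T$ recentering steps using Algorithm 2 form a spectrally $(f,(1+\eta)\kappa^*)$-robust rule. Its running time is polynomial in $n$, $d$ and $1/\eta$.*

*Proof.* Write $c=e^{3\gamma}=1+\xi$, so that $\xi\le\eta/(8(1+\kappa^*))$. Then $c\theta<1$, and
$$\kappa':=\frac{c\theta}{1-c\theta}=\kappa^*\,\frac{1+\xi}{1-\xi\kappa^*}\le\Big(1+\frac\eta7\Big)\kappa^* .$$
Also $1-c\theta=1/(1+\kappa')\ge1/(2(1+\kappa^*))$, so $(c\theta)^T\le\eta/(2n^3)$. By (3) and $\kappa^*\ge1/n$, the last term in Lemma 3 is at most $\eta\kappa^*\sigma_S^2/2$. The running time follows from Lemma 8 and $1+\kappa^*\le n$. ∎

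## 4 Learning with Byzantine Workers

An unknown set $H$ of $n-f$ workers is honest, and worker $i\in H$ holds a differentiable loss $\ell_i$. The goal is to minimize their average $\ell_H$. We assume that $\nabla\ell_H$ is $L$-Lipschitz. We also assume that the excess loss $\mathcal E(w)=\ell_H(w)-\min\ell_H$ satisfies
$$\|\nabla\ell_H(w)\|^2\ge2\lambda\,\mathcal E(w)$$
for some $0<\lambda\le L$, as it does when $\ell_H$ is $\lambda$-strongly convex.

Let $\Sigma(w)$ be the covariance matrix of the honest gradients at $w$. The usual $(G,B)$-dissimilarity condition bounds its trace by $G^2+B^2\|\nabla\ell_H(w)\|^2$. We need only
$$\|\Sigma(w)\|_{\mathrm{op}}\le G^2+B^2\|\nabla\ell_H(w)\|^2\qquad\text{for all }w.\tag{4}$$

### 4.1 Algorithms

Robust gradient descent sets $w_{t+1}=w_t-g_t/L$, where $g_t$ aggregates the $n$ gradients reported at $w_t$. The following analysis is that of Allouah et al. (2023b).

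**Theorem 10.** *If the aggregation rule is spectrally $(f,\kappa)$-robust and $\kappa B^2<1$, then*
$$\mathcal E(w_t)\le\frac{\kappa G^2}{2\lambda(1-\kappa B^2)}+\Big(1-\frac\lambda L(1-\kappa B^2)\Big)^t\mathcal E(w_0).$$

*Proof.* Write $\nabla_t=\nabla\ell_H(w_t)$. Smoothness, robustness and (4) give
$$\mathcal E(w_{t+1})-\mathcal E(w_t)\le\frac{\|g_t-\nabla_t\|^2-\|\nabla_t\|^2}{2L}\le\frac{\kappa G^2-(1-\kappa B^2)\|\nabla_t\|^2}{2L}.$$
Insert $\|\nabla_t\|^2\ge2\lambda\mathcal E(w_t)$ and iterate. ∎

Under the trace form of (4), the same proof applies to the rule of Theorem 6.

### 4.2 Lower Bounds

We lift the example of Lemma 1 from numbers to loss functions. The two possible honest averages must remain indistinguishable at every query point.

**Theorem 11.** *Consider any algorithm, possibly randomized and with full access to the reported losses. If $\kappa^*B^2<1$, there is a one-dimensional instance with convex quadratic losses on which its output satisfies*
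$$\mathcal E(\hat w)\ge\frac{\kappa^*G^2}{2\lambda(1-\kappa^*B^2)}$$
*with probability at least $1/2$. If $\kappa^*B^2\ge1$, the same holds with any finite number on the right.*

*Proof.* Let $k=\min\{\kappa^*B^2,1\}$. If $k<1$, define $R\ge0$ by $(1-k)\lambda^2R^2=\kappa^*G^2$. If $k=1$, let $R$ be arbitrarily large.

Give $n-2f$ workers the gradient $g_0(w)=(1-k)\lambda w$. Give two further groups, of $f$ workers each, the gradients $g_+$ and $g_-$ defined by
$$(1-\theta)g_0(w)+\theta g_\pm(w)=\lambda(w\mp R).$$
All three gradients are affine and nondecreasing. Let $H_\pm$ consist of the first group and the group with gradient $g_\pm$. The excess loss for $H_\pm$ is $\lambda(w\mp R)^2/2$. The variance of its gradients is
$$\theta(1-\theta)(g_\pm-g_0)^2=\frac{\lambda^2}{\kappa^*}(kw\mp R)^2\le\frac{\lambda^2}{\kappa^*}\big[k(w\mp R)^2+(1-k)R^2\big],$$
by convexity of the square. The right side is at most $B^2\|\nabla\ell_{H_\pm}(w)\|^2+G^2$, so (4) holds for both choices.

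If the Byzantine group reports its assigned loss, the algorithm sees the same data in both instances. Every output is at distance at least $R$ from one of $\pm R$. Hence, in one instance, the excess loss is at least $\lambda R^2/2$ with probability at least $1/2$. ∎

Taking $\kappa=\kappa^*$ in Theorem 10, as Theorem 2 allows, makes the two bounds coincide.

**Corollary 12.** *A finite limiting excess loss can be guaranteed if and only if $f/n<1/(2+B^2)$. In that case its optimal value is*
$$\frac{1}{2\lambda}\cdot\frac{fG^2}{n-(2+B^2)f}.$$
*Throughout this range, gradient descent with the polynomial-time rule of Theorem 9 approaches the optimum as $\eta\to0$.*

## 5 Guarantees for Networks and Samples

### 5.1 Gossip without a Server

Let the machines be the vertices of an undirected graph with edge weights $\omega_{ij}$. Suppose that each honest vertex has total edge weight at most $b$ to Byzantine vertices. Let $W$ be the Laplacian of the honest subgraph, with second-smallest eigenvalue $\nu_2$ and largest eigenvalue $\nu_{\max}$.

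In one round, vertex $i$ applies Algorithm 1, with multiplicities $\omega_{ij}$ and budget $b$, to the differences between its neighbors' reports and its own value $x_i$. It obtains $z_i$ and moves to $x_i^+=x_i+\alpha z_i$. Byzantine vertices may send different reports to different neighbors.

**Theorem 13.** *If $\nu_2>2b$ and $0<\alpha\le1/\nu_{\max}$, then*
$$\sum_{i\in H}\|x_i^+-\mu_H\|^2\le\big(1-\alpha(\nu_2-2b)\big)\sum_{i\in H}\|x_i-\mu_H\|^2,\tag{5}$$
*where $\mu_H$ is the honest average before the round. For every integer $b\ge1$, there is an unweighted graph with $\nu_2=2b$ on which no deterministic one-round rule guarantees (5) with a factor below $1$.*

The honest variance thus decays geometrically. By (5), the successive shifts of $\mu_H$ are summable, so the honest vertices converge to a common point. The proof, in Appendix B, combines Lemma 5 with the framework of Gaucher et al. (2025).

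### 5.2 Estimation from Contaminated Samples

Suppose that the $Y_j$ have mean $\mu$ and covariance at most $\sigma^2I$. No higher moment is assumed.

**Theorem 14.** *There are absolute constants $c,C>0$ with the following property. Let $\varepsilon\in(0,1/2)$, $\eta,\delta\in(0,1)$, and $\gamma=c\eta^2\varepsilon(1-2\varepsilon)$. If $n\ge C\gamma^{-3}d\log(2d/\delta)$, a polynomial-time estimator that does not know $\sigma$ satisfies*
$$\|\hat\mu-\mu\|\le(1+\eta)\,\sigma\sqrt{\frac{\varepsilon}{1-2\varepsilon}}$$
*with probability at least $1-\delta$ against every prescient adversary. Conversely, for every $n$ and every estimator, there are a distribution in this class and an oblivious adversary for which the error is at least $\sigma\sqrt{\varepsilon/(1-2\varepsilon)}$ with probability at least $1/2$.*

The proof is in Appendix C. As for the median in Altschuler et al. (2018), prescience does not enlarge the unavoidable error. The dimension-dependent factor of Gupta et al. (2024) is absent for both adversaries.

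## 6 Conclusion

The three-point example of Lemma 1 is the worst case for robust averaging, in every dimension and every norm. An aggregation rule that matches it makes the resulting guarantees for learning, gossip and Huber contamination exact. We leave three questions open.

- Algorithm 2 is polynomial but much slower than Algorithm 1. Can the spectral coefficient $(1+\eta)\kappa^*$ be attained in nearly linear time?
- We have not optimized the sample size in Theorem 14. What is its correct dependence on $\eta$ and $1-2\varepsilon$?
- A malicious adversary can also bias the honest sample. What is the exact error in that model for fixed $\varepsilon$?

## Appendix A: Proofs for the Spectral Algorithm

We prove Lemma 8. Step 1 of Algorithm 2 is covered by (2), so assume that more than $N$ of the $y_j$ are nonzero. Then $s>0$ and $M\ne0$. In every round,
$$\sum_ja_jv_j=N.\tag{6}$$

**Accuracy.** At termination, put $\hat a_j=1/(1+v_j)=a_j/r_j$. By (6) and the stopping condition,
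$$\sum_j(1-\hat a_j)=\sum_j\hat a_jv_j\ge e^{-\gamma}N=f,\qquad \rho(\hat a)\le e^\gamma\|M\|_{\mathrm{op}} .$$
For an honest weighting $h$, we have $\sum_jh_jy_jy_j^\top\preceq\rho(h)I$. Therefore
$$\sum_jh_jv_j\le N\rho(h)\,\frac{\operatorname{tr}M^{p-1}}{\operatorname{tr}M^p}.$$
Hölder's inequality gives $\operatorname{tr}M^{p-1}\le d^{1/p}(\operatorname{tr}M^p)^{1-1/p}$, and $\|M\|_{\mathrm{op}}\le(\operatorname{tr}M^p)^{1/p}$. Lemma 4 thus bounds the squared error by $e^\gamma d^{1/p}N\rho(h)\le e^{3\gamma}f\rho(h)$.

**Progress in one round.** Use the potential
$$J_p(a)=\frac Np\log\operatorname{tr}M^p+\sum_j(a_j-\log a_j).$$
The Lieb–Thirring (1976) inequality states that
$$\operatorname{tr}\big(D^{1/2}AD^{1/2}\big)^p\le\operatorname{tr}(D^pA^p)$$
for positive semidefinite $A,D$ and $p\ge1$.

Let $Y$ be the matrix with rows $\sqrt{a_j}\,y_j^\top$, and let $D=\operatorname{diag}(r_j^{-1/p})$. The updated matrix $M'=Y^\top DY$ has the same nonzero eigenvalues as $D^{1/2}YY^\top D^{1/2}$. Since $(YY^\top)^p=YM^{p-1}Y^\top$, the inequality gives
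$$\frac{\operatorname{tr}(M')^p}{\operatorname{tr}M^p}\le\frac1N\sum_j\frac{a_jv_j}{r_j}.$$
Now use $\log x\le x-1$, identity (6), and $r^{-1/p}-1\le(r^{-1}-1)/p$. The updated weights $a'$ satisfy
$$J_p(a')-J_p(a)\le\frac1p\sum_j\Big[(a_jv_j+a_j)\Big(\frac1{r_j}-1\Big)+\log r_j\Big]=-\frac1p\sum_j(r_j-1-\log r_j).$$
Each term $r_j-1-\log r_j$ is nonnegative, and it is at least $\gamma^2/3$ when $|\log r_j|>\gamma$. Every round before the last therefore lowers $J_p$ by at least $\gamma^2/(3p)$.

**Total decrease.** Write $\log_+=\max\{\log,0\}$ and define
$$\phi(t)=N\log t+\sum_j\log_+\frac{\|y_j\|^2}t .$$
As a function of $\log t$, this is convex with right derivative $N-|\{j:\|y_j\|^2>t\}|$. It is therefore minimized at $t=s^2$.

For arbitrary positive weights $a$, put $t=\operatorname{tr}M$. Then $(\operatorname{tr}M^p)^{1/p}\ge t/d$ and $a_j\|y_j\|^2\le t$. Since $a_j-\log a_j\ge\log_+(1/a_j)$,
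$$J_p(a)\ge\phi(t)-N\log d\ge\phi(s^2)-N\log d .$$
The initial weights have $(\operatorname{tr}M^p)^{1/p}\le\operatorname{tr}M\le ns^2$, so their potential is at most $\phi(s^2)+N\log n+n$. The total decrease is thus at most $n+N\log(nd)$. As $N<n$, the bound on the number of rounds follows. ∎

## Appendix B: Proofs for Gossip

We prove Theorem 13.

**Upper bound.** Let $Y$ have rows $x_i-\mu_H$, and let $E$ have rows $z_i-\sum_{j\in H}\omega_{ij}(x_j-x_i)$, for $i\in H$. The matrix with rows $x_i^+-\mu_H$ is $Y^+=(I-\alpha W)Y+\alpha E$. By Lemma 5,
$$\|E\|_F^2\le b\sum_{i,j\in H}\omega_{ij}\|x_i-x_j\|^2=2b\,\langle Y,WY\rangle .$$
Expand $Y$ and $E$ in an orthonormal eigenbasis of $W$. For an eigenvalue $\nu_k>0$, we have $\alpha\nu_k\le1$, so convexity gives
$$\|(1-\alpha\nu_k)Y_k+\alpha E_k\|^2\le(1-\alpha\nu_k)\|Y_k\|^2+\frac\alpha{\nu_k}\|E_k\|^2 .$$
For the zero eigenvalue, $Y_1=0$ and $\alpha^2\le\alpha/\nu_2$. Summing over all eigenvalues,
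$$\|Y^+\|_F^2\le\|Y\|_F^2-\alpha\langle Y,WY\rangle+\frac\alpha{\nu_2}\|E\|_F^2\le\|Y\|_F^2-\alpha\Big(1-\frac{2b}{\nu_2}\Big)\langle Y,WY\rangle .$$
Finally, $\langle Y,WY\rangle\ge\nu_2\|Y\|_F^2$, which gives (5).

**Lower bound.** We follow the construction of Gaucher et al. (2025). Take three cliques of size $2b$, and join each pair by a $b$-regular bipartite graph. Any one clique may be Byzantine.

On vectors that are constant on each of the two honest cliques, $W$ has eigenvalues $0$ and $2b$. On the orthogonal complement, the clique edges alone give a Rayleigh quotient of $2b$. Hence $\nu_2=2b$.

Give the two honest cliques the values $0$ and $1$. Let the Byzantine clique report to each vertex that vertex's own value. An honest vertex then sees its own value from two cliques and the other value from one. It would see the same if the dissenting clique were Byzantine and all honest values agreed. In that situation, (5) forbids it to move. So no vertex moves, and there is no contraction. ∎

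## Appendix C: Proofs for Estimation from Contaminated Samples

We prove Theorem 14, assuming $\sigma>0$.

**Upper bound.** Apply the rule of Theorem 9 with $f=\lceil(\varepsilon+2\gamma)n\rceil$ and accuracy $\eta/2$. For the analysis, let
$$S=\{j:\ D_j=0,\ \|Y_j-\mu\|^2\le\sigma^2d/\gamma\},\qquad V_j=\mathbf 1\{j\in S\}(Y_j-\mu).$$
The $V_j$ are i.i.d. and do not involve the contaminations $Z_j$. Markov's inequality, Cauchy–Schwarz, and the independence of $D_j$ and $Y_j$ give
$$\mathbb P(j\in S)\ge1-\varepsilon-\gamma,\qquad\|\mathbb EV_j\|\le\sigma\sqrt\gamma,\qquad\mathbb EV_jV_j^\top\preceq(1-\varepsilon)\sigma^2I .$$

For $C$ large, each of the following fails with probability at most $\delta/3$:

1. $|S|\ge(1-\varepsilon-2\gamma)n$. This is Hoeffding's inequality.
2. $\|\sum_jV_j\|\le2n\sigma\sqrt\gamma$. Indeed, $\|\sum_j(V_j-\mathbb EV_j)\|$ has expectation at most $\sigma\sqrt{nd}$ and bounded differences $2\sigma\sqrt{d/\gamma}$, so McDiarmid's inequality applies.
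3. $\|\sum_jV_jV_j^\top\|_{\mathrm{op}}\le(1+\gamma)(1-\varepsilon)n\sigma^2$. We use the matrix Chernoff bound (Tropp, 2012): a sum of independent positive semidefinite $d\times d$ matrices, each of norm at most $R$, whose expectation has norm at most $\Lambda$, has norm above $(1+\gamma)\Lambda$ with probability at most $d\,e^{-\gamma^2\Lambda/(3R)}$. Here $R=\sigma^2d/\gamma$ and $\Lambda=(1-\varepsilon)n\sigma^2$.

On these events, $S$ is admissible and $|S|\ge n/2$. Moreover,
$$\|\mu_S-\mu\|\le4\sigma\sqrt\gamma,\qquad\sigma_S^2\le(1+O(\gamma))\sigma^2,\qquad\kappa^*\le\frac{\varepsilon+3\gamma}{1-2\varepsilon-6\gamma}.$$
Both $\gamma/\varepsilon$ and $\gamma/(1-2\varepsilon)$ are at most $c\eta^2$. Theorem 9 and the triangle inequality therefore give
$$\|\hat\mu-\mu\|\le\Big[\sqrt{1+\eta/2}\,\big(1+O(c\eta^2)\big)+4\sqrt c\,\eta\Big]\sigma\sqrt{\frac\varepsilon{1-2\varepsilon}} .$$
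The bracket is at most $1+\eta$ when $c$ is a small enough absolute constant.

**Lower bound.** Put $q=\varepsilon/(1-\varepsilon)$ and $A=\sigma/\sqrt{q(1-q)}$. Along one coordinate axis, let $P_\pm$ put mass $1-q$ at $0$ and mass $q$ at $\pm A$. Both distributions have variance $\sigma^2$.

Contaminate $P_\pm$ with a point mass at $\mp A$. In both cases, the observations are i.i.d. with masses $\varepsilon$, $1-2\varepsilon$, $\varepsilon$ at $-A$, $0$, $A$. The two true means are $\pm qA=\pm\sigma\sqrt{\varepsilon/(1-2\varepsilon)}$. Every output is at distance at least $qA$ from one of them, so for one of the two distributions this happens with probability at least $1/2$. ∎
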